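# Pair Creation and the One-Gluon-Exchange Tail in Heavy-to-Light Decays within a Light-Front Constituent Quark Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the heavy-quark limit of the heavy-to-light semileptonic rate in the light-front constituent quark model, with and without pair creation. If the daughter wave function falls as $k^{-n}$, there is a sharp threshold at $n=7/2$. Below it the rate grows as $M^{11/2-n}$, depends on the daughter wave function only through its tail, and receives a vanishing relative contribution from pair creation. Above it the rate grows as $M^2$, is governed by the confinement scale, and pair creation generically survives at leading order. At the threshold the rate grows as $M^2\ln M$. For linear confinement plus one-gluon exchange, we show that relativistic kinematics puts the model below the threshold, for fixed or running coupling, while non-relativistic kinematics puts it above. We also prove, for $f_+$ and power tails, the equivalence of the longitudinal and transverse light-front models at large recoil conjectured by Charles et al.

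---

The extraction of $|V_{ub}|$ from $B\to\pi\ell\nu_\ell$ requires the form factor $f_+$ from zero to maximum recoil. Grach, Narodetskii and Simula [1] evaluated the light-front (LF) valence overlap of Ref. [2] over this whole range, in a longitudinal frame and with wave functions taken from spectroscopy. Their numerical results showed the $B\to\pi$ rate to be sensitive to the tail produced by one-gluon exchange (OGE). They argued from phase space that the omitted pair-creation term, or Z-graph, should matter little for the rate, but left its evaluation open.

The Z-graph has since been modelled by a $B^*\pi$ component [3] and by an effective vertex [4]. It can also be included by continuing the overlap in the transverse frame $q^+=0$ [5] to time-like $q^2$. This has been done with double spectral integrals [6] and, most recently, with complex transverse momenta [7]. Heger et al. [8] estimated it numerically as the difference between a continued and a directly calculated form factor. These estimates refer to particular wave functions and masses.

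The closest analytic work is that of Charles et al. [9]. They derived the large-energy limit of the instant-form model, assuming that the spectator stays soft, and raised two questions. Do the longitudinal model of Ref. [1] and the transverse model of Ref. [5] have this same limit? Can a QCD-inspired potential reproduce the law $f_+\propto\sqrt M/E^2$ expected in QCD [10]? To our knowledge both have remained open.

In this letter we answer the first question affirmatively for $f_+$ and power tails, with a power bound on the difference. We answer the second negatively for three standard Hamiltonians. Our estimates are uniform in the recoil, so they also determine the total rate and show when it is controlled by the OGE tail and when the Z-graph can be dropped. The results are asymptotic in the heavy mass. We make no numerical prediction at the physical $b$-quark mass.

We denote the parent and daughter masses by $M_1,M_2$, the active quark masses by $m_1,m_2$, and the spectator mass by $m$. The daughter has energy $E$ and momentum $p$ in the parent rest frame. For massless leptons

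$$
\Gamma={\cal N}M_1\int_{M_2}^{E_{\max}}dE\,p^3f_+^2,\qquad {\cal N}=\frac{G_F^2|V|^2}{12\pi^3},\qquad E_{\max}=\frac{M_1^2+M_2^2}{2M_1}. \tag{1}
$$

Let $x$ be the spectator fraction and $\bar x=1-x$. For internal momentum $k$, put $e=\sqrt{k^2+m^2}$ and $e_i=\sqrt{k^2+m_i^2}$. The squared free mass is

$$
s_i(x,k_\perp)=\frac{m^2+k_\perp^2}{x}+\frac{m_i^2+k_\perp^2}{\bar x}=(e+e_i)^2 .
$$

With $a_i(x)=m\bar x+m_ix$ and $\sigma_i=s_i-(m_i-m)^2$, one has $a_i^2+k_\perp^2=x\bar x\sigma_i$. We absorb the Jacobian and the spin normalization into

$$
u_i(s_i)=\Big[\frac{e\,e_i}{4\pi\sqrt{s_i}\,\sigma_i}\Big]^{1/2}w_i(k),\qquad \int_0^\infty dk\,k^2w_i^2=1 .
$$

The valence form factor of Ref. [1] is then

$$
f_+^{\rm val}=\frac{(1-y_2)H(y_1)-(1-y_1)H(y_2)}{y_1-y_2},\qquad y_{1,2}=\frac{E\pm p}{M_1}, \tag{2}
$$

$$
H(y)=\int_0^ydx\int d^2k_\perp\,u_1(s_1)\,u_2(s_2)\,\frac{a_1(x)a_2(x')+k_\perp^2}{x\bar x\,x'\bar x'}, \tag{3}
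$$

where $x'=x/y$ and $s_2=s_2(x',k_\perp)$. For $q^2=-q_\perp^2\le0$, the transverse frame gives [5,6]

$$
f_+=\int\frac{dx\,d^2k_\perp}{(x\bar x)^2}\,u_1(s_1)\,u_2(s_2)\,(a_1a_2+\vec k_\perp\!\cdot\vec k_\perp'), \tag{4}
$$

where $\vec k_\perp'=\vec k_\perp+x\vec q_\perp$, $s_2=s_2(x,k'_\perp)$ and $a_i=a_i(x)$. As in Ref. [8], we call the continuation of (4) the complete form factor, and $Z=f_+-f_+^{\rm val}$ the Z-graph contribution. Thus $Z$ includes all the frame dependence of the one-body current.

We take $m_1\to\infty$ with $M_1-m_1\to\bar\Lambda$, keeping $m,m_2,M_2>0$ and $w_2$ fixed. For $n>3/2$ set

$$
\nu=\frac n2+\frac14>1,\qquad \gamma_0=\max(\nu,3-\nu).
$$

We use three conditions, to be derived later from Hamiltonians.

* **(D)** $|u_2(s)|+s|u_2'(s)|\le{\rm const}\cdot s^{-\nu}$.
* **(P)** For some $0<\kappa\le1$ and $\gamma>\gamma_0+\kappa$, $w_1$ converges to a function $w_\infty$ in the norm $\|w\|=\int d^3k\,|w|\,e^{\gamma-3}$.
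* **(T)** $k^nw_2(k)\to C$ as $k\to\infty$, where $C=0$ is allowed.

**The complete form factor.** We first write the continuation of (4) in a form that can be compared directly with (3). It is the same function as the normal plus anomalous spectral integral of Ref. [6], but no anomalous cut appears. For $\rho>0$ define

$$
\beta=m_1^2-\frac{m_2^2}{\rho},\qquad q^2=(1-\rho)\beta,\qquad \Delta=(m_1-m)(m_2-m),
$$

$$
V=s_1-\frac{\beta}{\bar x}=\frac{m^2+k_\perp^2/\bar x}{x}+\frac{m_2^2}{\rho\bar x},\qquad S=(x+\rho\bar x)V .
$$

**Lemma.** *Under (D) and (P), for $\rho\ge1$, Eq. (4) equals*

$$
f_+=\int\frac{dx\,d^2k_\perp}{(x\bar x)^2}\,u_1(s_1)\Big\{(a_1a_2+k_\perp^2)\,u_2(S)+(1-\rho)\,x\,k_\perp^2(V-\Delta)\,u_2'(S)\Big\}. \tag{5}
$$

*If $u_2$ is analytic and $O(|s|^{-\nu})$ in a region $|\arg s|<\epsilon$, ${\rm Re}\,s>(1-\epsilon)(m+m_2)^2$, then (5) is analytic in $\rho$ near the positive axis. It is then the continuation of (4) to $0\le q^2\le(m_1-m_2)^2$, which corresponds to $1\ge\rho\ge m_2/m_1$.*

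*Proof.* At fixed masses and $\rho$, both $s_2$ and $S$ are comparable to $s_1$. The integrals therefore converge like $\int dk\,k^{5/2-2\nu}|w_1|$, which is finite by (P).

Put $\sigma_3=(m_1-m_2)^2-q^2$ and $\Sigma=\sigma_1+\sigma_2+\sigma_3$. Since $2(a_1a_2+\vec k_\perp\!\cdot\vec k'_\perp)=x\bar x\Sigma-x\sigma_3$, Eq. (4) reads

$$
2f_+=J[\Sigma u_1u_2]-\sigma_3I[u_1u_2].
$$

Here $J[U]$ and $I[U]$ are the integrals of $U(s_1,s_2)$ with measures $dx\,d^2k_\perp/(x\bar x)$ and $dx\,d^2k_\perp/(x\bar x^2)$. We claim that

$$
I[U]=\int\frac{dx\,d^2k_\perp}{x\bar x^2}\,U(s_1,S),\qquad
J[U]=\int\frac{dx\,d^2k_\perp}{x\bar x}\Big[U+(1-\rho)\frac{k_\perp^2}{\bar x}\,\partial_2U\Big](s_1,S). \tag{6}
$$

Take $U=\exp(-t_1s_1-t_2s_2)$ and $t=t_1+t_2$. Gaussian integration in the definitions gives

$$
I=\frac\pi t\int_0^1\frac{d\xi}{1-\xi}\exp(-X),\qquad J=\frac\pi t\int_0^1 d\xi\,\exp(-X),
$$

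$$
X(\xi)=\frac{tm^2}{\xi}+\frac{t_1m_1^2+t_2m_2^2}{1-\xi}-\frac{t_1t_2}{t}\,\frac{q^2\xi}{1-\xi}.
$$

Let $\tau=t_1+\rho t_2$ and $L=tx+\tau\bar x$. The right sides of (6) become $\pi\int dx\,\exp(-X)/(\bar xL)$ and $\pi\int dx\,\tau\exp(-X)/L^2$, with $X$ evaluated at $\xi=tx/L$. Since $d\xi=t\tau\,dx/L^2$ and $1-\xi=\tau\bar x/L$, the two results agree. At fixed $s_1$, both sides of (6) are compactly supported distributions in the second argument. Uniqueness of the Laplace transform thus proves (6) in general.

Now use $dx\,d^2k_\perp/(x\bar x)=\pi\,dx\,ds_1$. At fixed $s_1$, the quantity $k_\perp^2=x\bar xs_1-xm_1^2-\bar xm^2$ vanishes at both ends of the $x$ range. We may therefore add $(1-\rho)u_1\,\partial_x[k_\perp^2u_2(S)]$ to the integrand of $2f_+$. One has

$$
\Sigma=2s_1-\frac\beta{\bar x}-(1-\rho)\bar xs_1-2\Delta,\qquad \partial_xS=(1-\rho)s_1-\frac{\beta}{\bar x^2},\qquad \partial_xk_\perp^2+\frac{k_\perp^2}{\bar x}=\bar xs_1-\frac{m_1^2}{\bar x}.
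$$

The coefficient of $u_1u_2'$ becomes $2(1-\rho)k_\perp^2(V-\Delta)/\bar x$. The coefficient of $u_1u_2$ becomes twice

$$
s_1-\frac{m_1^2}{\bar x}+\frac{m_1m_2}{\bar x}-\Delta=\frac{a_1a_2+k_\perp^2}{x\bar x}. \tag{7}
$$

This is (5). Finally, for complex $\rho$ near the positive axis, $|\arg S|\le|\arg\rho|$ and ${\rm Re}\,S\ge(m+m_2)^2\cos\arg\rho$. Analyticity follows. ∎

For non-analytic $u_2$ we take (5) as the definition of $f_+$. The formula covers $E\ge E_*$, where $E_*\to\bar\Lambda+m_2$. A window $M_2\le E<E_*$ of bounded length may remain. There we require only the heavy-quark scaling $f_+=O(\sqrt{M_1})$ [11], which allows for the $B^*$ pole. All statements below hold without this requirement if the window is removed from $\Gamma$.

**The heavy-quark limit.** From now on $\vec k$ is the internal momentum of the parent. With $k^\pm=e\pm k_3$, one has $x=k^+/\sqrt{s_1}$, $k^+k^-=m^2+k_\perp^2$, and

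$$
u_1\frac{dx\,d^2k_\perp}{x\bar x}=\varphi(k)\,d^3k,\qquad \varphi=w_1\Big[\frac{\sqrt{s_1}}{4\pi e\,e_1\sigma_1}\Big]^{1/2}.
$$

Let $\Gamma^{\rm val}$ be the rate computed from (2). We measure the weight of pair creation by

$$
R_Z=\frac{\int_{E\ge E_*}dE\,p^3Z^2}{\int dE\,p^3(f_+^{\rm val})^2},
$$

with both integrals restricted to the physical region.

**Theorem.** *Assume (D) and (P).*

*(i) For a small fixed $\epsilon$ and large $E\le E_{\max}$, both $f_+$ and $f_+^{\rm val}$ equal*

$$
f^{\rm LE}=m_1\int_{e<\epsilon E}d^3k\,\varphi(k)\,(m+k^-)\,u_2(2Ek^-) \tag{8}
$$

*up to $O(\sqrt{M_1}E^{-\nu-\kappa})$, uniformly in $m_1$. In particular, $Z=O(\sqrt{M_1}E^{-\nu-\kappa})$.*

*(ii) If (T) also holds, both form factors equal $\sqrt{M_1}E^{-\nu}[A+o(1)]$ as $E\to\infty$, where*

$$
A=\frac{2^{\nu-4}C}{\pi}\int d^3k\,\frac{w_\infty(k)\,(m+k^-)}{\sqrt{e(e+m)}\;(k^-)^{\nu}}. \tag{9}
$$

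*Both $\Gamma$ and $\Gamma^{\rm val}$ then behave as*

$$
{\cal N}M_1^2\times\begin{cases}[A^2+o(1)]\,\dfrac{(M_1/2)^{7/2-n}}{7/2-n}, & n<7/2,\\[2mm] [A^2+o(1)]\,\ln M_1, & n=7/2,\\[1mm] O(1), & n>7/2.\end{cases} \tag{10}
$$

*In the last case $\Gamma^{\rm val}/M_1^2$ converges, to a positive limit if $A\neq0$.*

*(iii) Assume (T) and $A\ne0$. If $n\le7/2$, then $R_Z\to0$. If $n>7/2$, then $R_Z$ converges. For given wave functions and light masses, its limit is positive for all but at most one value of $\bar\Lambda$.*

*Proof.* We regard the light masses as of order one. The symbols $\lesssim$ and $\asymp$ involve constants independent of $m_1$, $E$ and $\vec k$. Note that $E\lesssim m_1$.

From $\sigma_1=2(k^2+ee_1+mm_1)\asymp ee_1$ we have

$$
|\varphi|\lesssim\frac{|w_1|}{e\sqrt{e_1}},\qquad \frac{\sqrt{m_1}\,\varphi}{w_1}\to[8\pi e(e+m)]^{-1/2}. \tag{11}
$$

At fixed $k$, the variable $k^-$ is uniformly distributed over $[e-k,e+k]\subset[m^2/2e,\,2e]$. The angular averages therefore obey

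$$
\big\langle e^{-1}(m+k^-)(k^-)^{-\nu}\big\rangle+\big\langle e^{-1/2}(k^-)^{1/2-\nu}\big\rangle\lesssim e^{\gamma_0-3}\ln\frac{2e}m\lesssim e^{\gamma-\kappa-3}. \tag{12}
$$

*Bound on the complete form factor.* Put $Q=\rho m_1\ge m_2$. The definition of $\rho$ gives

$$
Q+\frac{m_2^2}{Q}=\frac{m_1^2+m_2^2-q^2}{m_1},
$$

so that $Q=2E+O(1)$ and $Q\asymp E$. For $\rho\le1$ the definitions also give

$$
k_\perp^2/\bar x\le xV\le S,\qquad S\ge\rho V,\qquad V\gtrsim m_1k^-/\bar x .
$$

By (7) and (D), the braces in (5), divided by $x\bar x$, are bounded by a constant times

$$
(V+m_1/\bar x)(\rho V)^{-\nu}\lesssim m_1Q^{-\nu}(m+k^-)(k^-)^{-\nu},
$$

where we used $\nu>1$. Hence

$$
|f_+|\lesssim\sqrt{m_1}\,E^{-\nu}\int d^3k\,|w_1|\,e^{-1}(m+k^-)(k^-)^{-\nu}\lesssim\sqrt{m_1}\,E^{-\nu}. \tag{13}
$$

*Bound on the valence form factor.* Put $h=y\sqrt{s_1}$, so that $x'=k^+/h$. The Schwarz inequality gives $a_1a_2+k_\perp^2\le(x\bar x\sigma_1\,x'\bar x's_2)^{1/2}$. Also $s_2\gtrsim hk^-/\bar x'$. With (11), (D) and $\bar x'^{\,\nu-1}\le1$, we obtain

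$$
|H(y)|\lesssim\sqrt y\int_{k^+<h}d^3k\,|w_1|\,e^{-1/2}(hk^-)^{1/2-\nu}. \tag{14}
$$

For $y_1\asymp E/m_1$ one has $h\gtrsim E$. Then (12) gives $|H(y_1)|\lesssim m_1^{-1/2}E^{1-\nu}$.

For $y_2\asymp1/(m_1E)$, the domain $k^+<h$ has three properties.

* It satisfies $m^2\le hk^-\lesssim e(m_1+e)/(m_1E)$, which forces $e\gtrsim E$.
* It satisfies $k^-=2e-k^+\ge3e/2-O(1)$. Together with $k^-\ge m^2/2e$, this gives $k^-\gtrsim e$.
* It occupies a fraction $\lesssim h/e$ of the solid angle.

Since $hk^-\ge m^2$, we may replace $(hk^-)^{1/2-\nu}$ by $(hk^-)^{-1/2}$. The angular average of the kernel in (14) is then $\lesssim y_2s_1^{1/4}e^{-2}\lesssim m_1^{-1/2}E^{-1}e^{-3/2}$. Using $e\gtrsim E$ and $\gamma>3/2$, we find

$$
|H(y_2)|\lesssim m_1^{-1/2}E^{1/2-\gamma},\qquad |f_+^{\rm val}|\lesssim\sqrt{m_1}\,E^{1-\nu}/p . \tag{15}
$$

Equations (13) and (15) show that both integrands $p^3f_+^2$ are $\lesssim m_1E^{3-2\nu}$ on their whole domains. For the valence form factor this includes zero recoil.

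*Proof of (i).* The term $H(y_2)$ contributes $O(\sqrt{m_1}E^{-1/2-\gamma})$ to (2), which is within the stated error. In the other integrals, split the range at $e=\epsilon E$.

For $e<\epsilon E$, the quantities $x$, $x'$ and $x/\rho$ are $O(e/E)$. Also $m_2^2+k_\perp^2\lesssim ek^-$. Up to factors $1+O(e/E)$, we therefore have

$$
y_1\sqrt{s_1}=Q=2E,\qquad V=m_1k^-,\qquad s_2=S=2Ek^-,
$$

$$
\frac{a_1a_2(x)+k_\perp^2}{x\bar x}=\frac{1-y_2}{y_1-y_2}\,\frac{a_1a_2(x')+k_\perp^2}{x'\bar x'}=m_1(m+k^-).
$$

By (D), replacing $u_2(s_2)$ or $u_2(S)$ by $u_2(2Ek^-)$ costs $O(e/E)(Ek^-)^{-\nu}$. The derivative term of (5) carries the extra factor $k_\perp^2/S\lesssim e/E$. Thus each integrand differs from that of (8) by $O(e/E)$ times the majorant in (13).

For $e\ge\epsilon E$ we use the majorants in (13) and (14) directly. In both ranges we gain a factor $\min(1,e/E)\le(e/E)^\kappa$. Equation (12) and (P) now prove (i).

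*Proof of (ii).* Condition (T) gives $s^\nu u_2(s)\to2^{n-2}C/\sqrt\pi$. Insert this in (8) and use (11), (P) and dominated convergence. The result is (9). Integration of $p^3f_+^2\sim M_1A^2E^{3-2\nu}$, with $4-2\nu=7/2-n$, gives (10). Every bounded range of $E$ contributes only $O(M_1^2)$ to the rate.

At fixed $E$, dominated convergence gives

$$
\frac{f_+^{\rm val}}{\sqrt{M_1}}\to F(E)=\frac{{\cal H}(E+p)-{\cal H}(E-p)}{2p},\qquad {\cal H}(P)=\lim\sqrt{m_1}\,H(P/M_1).
$$

In this limit $x'=k^+/P$ and $a_1=m+k^+$, so $F$ does not depend on $\bar\Lambda$. For $n>7/2$ the majorant $E^{3-2\nu}$ is integrable, and $\Gamma^{\rm val}/M_1^2\to{\cal N}\int dE\,p^3F^2$. This is positive if $A\neq0$, because $F\sim AE^{-\nu}$.

*Proof of (iii).* By (i), (13) and (15), the numerator of $R_Z$ is $\lesssim M_1\int_{M_2}^{E_{\max}}dE\,E^{3-2\nu-2\kappa}$. For $n\le7/2$ this is negligible against the denominator.

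For $n>7/2$, take the limit of (5) at fixed $E$. It gives $f_+/\sqrt{M_1}\to\Phi(E-\bar\Lambda)$, where

$$
\Phi=\int\frac{d^3k\,w_\infty}{\sqrt{8\pi e(e+m)}}\Big\{(m+k^-)\,u_2(S)+k_\perp^2\Big(k^-+m-m_2+\frac{m_2^2}Q\Big)u_2'(S)\Big\},
$$

$$
S=(Q+k^+)(k^-+m_2^2/Q),\qquad Q+m_2^2/Q=2(E-\bar\Lambda).
$$

By dominated convergence $R_Z$ has a limit. This limit vanishes only if $F(E)=\Phi(E-\bar\Lambda)$ for almost all large $E$. If that happened for two values of $\bar\Lambda$, then $\Phi$ would be periodic at large argument. This contradicts $\Phi\sim AE^{-\nu}$ with $A\neq0$. ∎

When $\varphi$ and $u_2$ are replaced by their asymptotic forms, (8) becomes the instant-form expression, Eq. (48) of Ref. [9]. Parts (i) and (ii) therefore prove the conjecture of that paper for $f_+$ whenever $A\neq0$. The softness of the spectator follows here from (D) and (P).

**Wave functions from the quark interaction.** Let $w_1,w_2$ be the ground states of $T+br+V_{\rm OGE}+{\rm const}$, with $b>0$. The potential parameters may differ between the two mesons but do not depend on $m_1$. We consider three cases.

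* **(a)** $T=k^2/2\mu_i$, with $\mu_i$ the reduced mass, and $V_{\rm OGE}=-\alpha/r$ with $\alpha>0$.
* **(b)** $T=e+e_i$ and $V_{\rm OGE}=-\alpha/r$, with $0<\alpha<2/\pi$ for the parent and $0<\alpha<4/\pi$ for the daughter.
* **(c)** $T=e+e_i$, and $V_{\rm OGE}$ has the momentum kernel $-4\pi\alpha(\ell)/\ell^2$. Here $\alpha(\ell)=a/\ln(a'+\ell^2/\ell_0^2)$, with $a>0$ and $a'>1$.

The short-distance exponent in (b) is known for the pure Coulomb problem [12]. We need it with confinement, with a non-zero coefficient and with control of the derivative.

**Proposition.** *In all three cases the wave functions are non-negative, $M_1-m_1$ converges, and $u_2$ is analytic as required in the Lemma. The parent converges in $\|\cdot\|$ for every $\gamma<5/2$ in (a), and for every $\gamma<2$ in (b) and (c). For the daughter:*

*(a) (D) and (T) hold with $n=4$ and $C>0$.*

*(b) (D) and (T) hold with $C>0$ and*

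$$
n=2+\delta,\qquad \delta\cot\frac{\pi\delta}2=\frac\alpha2,\qquad 0<\delta<1. \tag{16}
$$

*(c) (D) holds for every $n<3$. For each fixed $\theta>1$ and large $K$, $\int_{K<k<\theta K}d^3k\,w_2\gtrsim1/\ln K$.*

*Proof. Positivity and the parent.* In momentum space, $\langle r\rangle$ is a positive multiple of $\iint|w(k)-w(k')|^2/|\vec k-\vec k'|^4$, and the OGE kernel is negative. Replacing $w$ by $|w|$ lowers the energy unless the phase of $w$ is constant. The ground state is therefore non-negative, unique and radial.

Kato's inequality $\langle1/r\rangle\le(\pi/2)\langle k\rangle$ [13] bounds $\langle r\rangle$ and $\langle k\rangle$ uniformly in $m_1$ in case (b). In case (a) it bounds $\langle r\rangle$ and $\langle k^2\rangle$. In case (c), split the kernel at a large $\ell_1$. The soft part is a bounded operator, and the hard part has the small coupling $\alpha(\ell_1)$, so the argument for (b) applies.

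These bounds give compactness in $L^2$. After subtraction of $m_1$, the energy forms decrease to the static form. The eigenvalues therefore converge, and $w_1$ converges in $L^2$ to the unique static ground state. The Schwarz inequality and the moment bounds then give convergence in $\|\cdot\|$ for the stated $\gamma$.

*The daughter in (a).* The reduced radial function $\chi(r)$ is entire, with $\chi(0)=0$, $\chi'(0)>0$ and $\chi''(0)=-2\mu_2\alpha\chi'(0)$. It decays faster than exponentially for $|\arg r|<\pi/3$. Integration by parts in $kw_2=\sqrt{2/\pi}\int_0^\infty dr\,\chi\sin kr$ gives

$$
w_2\sim2\mu_2\alpha\sqrt{2/\pi}\;\chi'(0)\,k^{-4}.
$$

Rotating the $r$ contour extends this to a sector in $k$. Cauchy's estimate then gives (D).

*Decay and dilations in (b) and (c).* Let $\psi$ be the daughter state in coordinate space. Let ${\cal E}$ be the energy form without the additive constant, and $\lambda$ its lowest eigenvalue. For $W=\exp[\epsilon\min(r,R)]$, the localization formula [14] reads

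$$
{\cal E}(W\psi)-\lambda\|W\psi\|_2^2=\tfrac12\iint j(\vec r-\vec r\,')\,[W(r)-W(r')]^2\,\psi(r)\psi(r').
$$

Here $j(r)=[m^2K_2(mr)+m_2^2K_2(m_2r)]/(2\pi^2r^2)$, with $K_2$ the modified Bessel function. We have

$$
[W(r)-W(r')]^2\le4W(r)W(r')\sinh^2(\epsilon|\vec r-\vec r\,'|/2).
$$

For $\epsilon<\min(m,m_2)$, the right side of the localization formula is thus $\lesssim\|W\psi\|_2^2$, uniformly in $R$. The term $br$ then bounds $\|W\psi\|_2$, and hence ${\cal E}(W\psi)$, uniformly in $R$. It follows that $\exp(\epsilon r)\psi$ and $r\psi$ lie in the Sobolev space $H^{1/2}$, and that $w_2$ is analytic in a strip.

Put $g=kw_2$, and let $\hat g(z)=\int_0^\infty dk\,k^zg$ be its Mellin transform. Square integrability of $\hat g$ on ${\rm Re}\,z=\sigma$ is equivalent to $g\in{\cal L}_\sigma\equiv L^2(k^{2\sigma+1}dk)$. Finite energy means $g\in{\cal L}_0$.

Under small complex dilations, the energy forms are an analytic family of type (B) with a simple isolated ground state. By the Aguilar–Combes argument [13,15], $\psi$ is an analytic vector for dilations in the form norm. Hence $\exp(\epsilon|{\rm Im}\,z|)\,\hat g$ is square integrable on ${\rm Re}\,z=0$, for some $\epsilon>0$.

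*The daughter in (b).* Let $G$ denote convolution with $1/(2\pi^2k^2)$, and let a tilde denote the Fourier transform. The eigenvalue equation is

$$
2g-\alpha Gw_2=v,\qquad v=(\lambda+2k-T)\,w_2-b\,\widetilde{r\psi}. \tag{17}
$$

Since $T-2k$ is bounded, the previous step shows that $v\in{\cal L}_\sigma$ for $0\le\sigma\le1$. Now use

$$
Gw_2=\frac1{\pi k}\int_0^\infty dk'\,g(k')\ln\Big|\frac{k+k'}{k-k'}\Big|,\qquad \int_0^\infty dt\,t^{z-1}\ln\Big|\frac{1+t}{1-t}\Big|=\frac\pi z\tan\frac{\pi z}2 .
$$

On ${\rm Re}\,z=0$, Eq. (17) becomes $D\hat g=\hat v$, with

$$
D(z)=2-\frac\alpha z\tan\frac{\pi z}2=2-\frac{4\alpha}\pi\sum_{j\ge0}\frac1{(2j+1)^2-z^2}.
$$

The series shows that zeros of $D$ require real $z^2$, and that $D$ decreases with $z^2$ for $z^2<1$. The only zero with $0\le{\rm Re}\,z<1$ is therefore the simple zero $\delta$ of (16).

The function $\hat v$ is analytic in the strip and square integrable on ${\rm Re}\,z=1$. On ${\rm Re}\,z=0$ it decays exponentially in the $L^2$ sense, because $\hat v=D\hat g$ there. The three-lines theorem, applied to $\hat v\exp[\pm i\epsilon(z-1)^2/2]$, gives exponential decay on each interior line. We may shift the inversion contour to any $\sigma\in(\delta,1)$, obtaining

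$$
g=Ck^{-1-\delta}+O(|k|^{-1-\sigma}),\qquad C=-\hat v(\delta)/D'(\delta).
$$

This holds in a sector around the positive $k$ axis. It gives (T), the analyticity of $u_2$, and (D).

Suppose that $C=0$. Then $\int dk\,k^\sigma g=\hat v(\sigma)/D(\sigma)$ for all $0<\sigma<1$. As $\sigma\to1$, the Schwarz inequality and $v\in{\cal L}_1$ give $\hat v=O((1-\sigma)^{-1/2})$, whereas $|D|\asymp(1-\sigma)^{-1}$. The integral would tend to zero, which is impossible for non-zero $g\ge0$. Thus $C>0$.

*The daughter in (c).* Fix $\sigma<1$ and again split the kernel at $\ell_1$. The soft part is integrable and compactly supported, so it can be included in $v$. The hard part is bounded pointwise by $\alpha(\ell_1)G$.

The map $g\mapsto Gw_2$ has norm $\tan(\pi\sigma/2)/\sigma$ on ${\cal L}_\sigma$ and $\pi/2$ on ${\cal L}_0$. For large $\ell_1$, the Neumann series solving (17) converges in both spaces, so $g\in{\cal L}_\sigma$. The three-lines argument now gives $w_2=O(|k|^{-n})$ in a sector, for every $n<3$.

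For the lower bound, integrate the eigenvalue equation against $\omega(k/K)$, where $\omega\ge0$ is smooth and supported in $(1,\theta)$. By positivity, the OGE term has magnitude $\gtrsim K^3\alpha(K)/K^2\asymp K/\ln K$. The confining term is $O(K^{1/2})$ by the Schwarz inequality, since $r$ acts on the test function as a first-order operator. The kinetic and eigenvalue terms are $\lesssim K\int d^3k\,\omega\,w_2$. The bound follows. ∎

**Decay $B\to\pi\ell\nu_\ell$.** In cases (a) and (b) all hypotheses of the Theorem hold, and positivity gives $A>0$. In (b), $5/4<\nu<7/4$, so one may take $\kappa=1/4$.

In case (c) we use part (i) with $\nu$ arbitrarily close to $7/4$ and $\kappa=1/5$. The integrand of (8) is non-negative. Restrict it to a fixed shell of parent momenta on which $w_\infty$ has positive weight. The angular integral then samples daughter momenta in a shell with $K\asymp\sqrt E$, and the Proposition gives

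$$
f^{\rm LE}\gtrsim\sqrt{M_1}\,E^{-7/4}/\ln E .
$$

The error in (i) is smaller by a power of $E$. Integrating these upper and lower bounds determines the exponent of the rate and gives $R_Z\to0$.

The results are collected below. The third row is the threshold case of the Theorem.

| Interaction or tail | $f_+/\sqrt{M_1}$ at large $E$ | Growth of $\Gamma$ | Limit of $R_Z$ |
|---|---|---|---|
| (b) relativistic, fixed coupling | $E^{-5/4-\delta/2}$ | $M_1^{7/2-\delta}$ | $0$ |
| (c) relativistic, running coupling | $E^{-7/4+o(1)}$ | $M_1^{5/2+o(1)}$ | $0$ |
| $w_2\propto k^{-7/2}$ | $E^{-2}$ | $M_1^2\ln M_1$ | $0$ |
| (a) non-relativistic | $E^{-9/4}$ | $M_1^2$ | positive, except for at most one $\bar\Lambda$ |

As an example, $\delta=3/4$ corresponds to $\alpha=\tfrac32(\sqrt2-1)$. For $\alpha=4\alpha_s/3$ this is $\alpha_s\simeq0.47$, and then $\Gamma\propto M_1^{11/4}$. None of the three Hamiltonians gives the law $E^{-2}$, which lies exactly at the threshold.

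The sensitivity to the tail found in Ref. [1] now takes a precise form. Cut $w_2$ off smoothly above any fixed momentum $k_0$, so that $C=0$.

* For $n\le7/2$ and $A\neq0$, Eq. (10) shows that the surviving fraction of the rate tends to zero, however large $k_0$ is.
* For $n>7/2$, the removed piece satisfies (D) with any exponent $\nu'\in(2,\nu)$ and a constant $O(k_0^{-2(\nu-\nu')})$. By (15), its effect on $\Gamma^{\rm val}/M_1^2$ vanishes as $k_0\to\infty$, uniformly in $m_1$.

Likewise, the phase-space argument for neglecting the Z-graph is asymptotically correct for $n\le7/2$. For $n>7/2$ the rate comes from pion energies that stay bounded as $M_1\to\infty$, and the argument fails.

The Proposition does not cover the smeared, spin-dependent Godfrey–Isgur Hamiltonian [16] used in Ref. [1]. The Theorem applies to any wave functions satisfying its hypotheses. We have not treated $f_-$ or a form factor of the constituent quark current.

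In conclusion, the heavy-to-light rate of the LF constituent quark model has two regimes, separated by the tail exponent $7/2$. With relativistic kinetic energy and unsmeared one-gluon exchange, the rate is dominated by the tail and the valence calculation becomes exact in the heavy-quark limit. With non-relativistic kinetic energy, the rate is set by the confinement scale and pair creation generically remains a leading effect. For given wave functions at finite masses, the difference of (5) and (2) gives that contribution for $q^2\le(m_1-m_2)^2$.
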